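\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\z}{\mathfrak{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tp}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\zt}{\zeta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}
\title{A short proof of the baxterization formula\\ for reflection equation with Hecke R-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a Hecke R-matrix and let $K$ be a constant reflection equation matrix
annihilated by a polynomial with central coefficients. A theorem of Kulish and Mudrov
provides polynomials $K(x)$ in $K$ that solve the reflection equation with spectral parameter.
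We give a short proof of this theorem by splitting $K(x)R(xy)K(y)$ into three terms,
each of which is intertwined by $R(x/y)$.
The proof works over any commutative algebra of scalars and makes no exception
for degenerate values of the parameters.
\end{abstract}
{\small \underline{Key words}: Reflection equation, baxterization, cyclotomic Hecke algebra.}

\section{Introduction}
This note contains a new proof of the main theorem of Kulish and Mudrov \cite[Section 3.5]{KM}.
That theorem baxterizes a constant solution $K$ of the reflection equation (RE) subject to a
polynomial relation $p(K)=0$ of any degree; for earlier work see \cite{LM} and the references in \cite{KM}.
The original proof expands the equation over a basis, obtained from the PBW theorem for the affine
Hecke algebra, and checks the coefficients by means of several summation formulas.

The simplest proof known to us is due to Isaev and Ogievetsky \cite[Section 1]{IO}.
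They use the centrality of symmetric functions of $K$ and $RKR$, and solve the equation for all elements
linear in $K$ with central coefficients, by a direct calculation which they leave out.
Among these solutions they find a fractional-linear function of $K$ with a complex parameter $\xi$,
and they reduce it modulo $p$. This involves division by $\xi$, and the case $\xi=0$ is
reached by a limit. In the theorem of \cite{KM}, however, $\xi$ may be any zero divisor of the ring of scalars.
To get there by specialization one must also know that a generic $\xi$ can be cancelled,
for instance from the basis theorem for the cyclotomic Hecke algebra.
A fractional-linear formula in a related algebra is verified in \cite[Section 4.2]{CFRV}
through a series expansion and four families of commutation relations.

The proof below starts from the defining relations and treats all $\xi$ at once.
It does not use the center of the Hecke algebra or a basis theorem, and there is no functional equation to solve.

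We now state the problem. Suppose that
\begin{equation}
R^2=\omega R+1,\qquad RKRK=KRKR,\qquad p(K)=0,
\label{rel}
\end{equation}
and put $R(x):=R-x^{-1}R^{-1}$. One looks for polynomials $K(x)$ in $K$, rational in $x$, that satisfy
the RE with spectral parameter of Cherednik and Sklyanin \cite{Ch,S},
\begin{equation}
R(x/y)K(x)R(xy)K(y)=K(y)R(xy)K(x)R(x/y).
\label{re}
\end{equation}
This equation is quadratic in $K(x)$, but it is a linear condition on the product $K(x)R(xy)K(y)$.
We write this product as a sum of three terms, see (\ref{split}). The first is a multiple of $R(xy)$.
The second is, up to a scalar, inverse to $(K-\xi y)R(K-\xi x)$. The third satisfies the condition
by the unitarity of $R(x)$ alone.

Two ingredients come from earlier work. The link between $K(x)$ and the resolvent of $K$ was found in \cite{IO}.
The relation in Lemma \ref{exchange}, together with the idea of reducing it to linear factors by inversion, appears for $\xi=1$ in
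Ogievetsky and Poulain d'Andecy \cite[Section 2.1]{OP}; compare also the
evaluation morphism for braided Yangians \cite{GS}. In \cite{OP} that relation is described as a limit of (\ref{re}).
Our point is that the full equation can be recovered from this limit.

In Section \ref{sH} we set up the linear condition. The theorem is proved in Section \ref{sRE},
and Section \ref{sA} restates it for matrices. The uniqueness of solutions is a separate result
of \cite{KM}, and we do not discuss it.

\section{Baxterization in the cyclotomic Hecke algebra}
\label{sH}
\subsection{Cyclotomic Hecke algebra of rank one}
Let $k$ be a field, $q\in k$ a non-zero element, and $\omega:=q-q^{-1}$.
Let $\z$ be a commutative unital $k$-algebra. Take $n\geq 1$ and
$$
p(u):=-u^{n+1}+A_0u^n+A_1u^{n-1}+\ldots+A_n\in\z[u].
$$
We denote by $\Ha_p$ the $\z$-algebra with generators $R,K$ and relations (\ref{rel}).
Since $R^{-1}=R-\omega$, we have
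\begin{equation}
R(x)=(1-x^{-1})R^{-1}+\omega.
\label{Rx}
\end{equation}

\subsection{Reflection equation as a linear condition}
Put $\Ha_p(x):=\Ha_p\tp_k k(x)$ and $\Ha_p(x,y):=\Ha_p\tp_k k(x,y)$.
Elements of $\z\tp_k k(x,y)$ will be called scalars.
Let $X\mapsto X^\si$ be the automorphism of $\Ha_p(x,y)$ that interchanges $x$ and $y$.
Set $S:=\frac{x}{x-y}R(x/y)$. By (\ref{Rx}),
\begin{equation}
S=R^{-1}+\frac{\omega x}{x-y}=R+\frac{\omega y}{x-y},
\qquad
S^\si=R^{-1}-\frac{\omega y}{x-y}=R-\frac{\omega x}{x-y}.
\label{S}
\end{equation}
The set
$$
\Cc:=\{X\in\Ha_p(x,y)\;:\; SX=X^\si S\}
$$
is closed under addition and under multiplication by $\si$-invariant scalars.
Equation (\ref{re}) says precisely that $K(x)R(xy)K(y)\in\Cc$.

\begin{lemma}
\label{supply}
The set $\Cc$ contains $R$, $R(xy)$, $KRK$, and $aS+S^\si a^\si$ for every $a\in\Ha_p(x,y)$.
\end{lemma}
\begin{proof}
The first three elements are $\si$-invariant and commute with $R$, hence with $S$;
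for $KRK$ this is the second relation in (\ref{rel}).
By (\ref{S}), the product $SS^\si=S^\si S=1-\frac{\omega^2xy}{(x-y)^2}$ is a scalar. Therefore
\[
S(aS+S^\si a^\si)=SaS+a^\si S^\si S=(aS+S^\si a^\si)^\si S.\qedhere
\]
\end{proof}

\section{Solving RE with spectral parameter}
\label{sRE}
In this section we prove two identities for the resolvent of $K$ and combine them to obtain the theorem.

\subsection{Preparatory identities}
Define $\phi_0,\ldots,\phi_n\in\z[u]$ by
$$
\phi_0(u):=1,\qquad \phi_{i+1}(u):=u\phi_i(u)-A_i .
$$
In the notation of \cite{KM}, $\phi_i(\xi x)$ is $\phi_i(\xi,x)$.
We have $p(u)=A_n-u\phi_n(u)$, so the element $\tilde K:=\phi_n(K)$ satisfies $K\tilde K=A_n$.
Put $e(u):=\sum_{i=0}^{n-1}\phi_i(u)K^{n-1-i}$.
By the recursion, $(K-u)e(u)$ telescopes to $\tilde K-\phi_n(u)$. This gives two expressions for one element,
\begin{equation}
g(u):=Ke(u)+\phi_n(u)=\tilde K+ue(u).
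\label{g}
\end{equation}
Multiply the second expression by $K$, the first by $u$, and subtract:
\begin{equation}
(K-u)g(u)=K\tilde K-u\phi_n(u)=p(u).
\label{res}
\end{equation}

\begin{lemma}
\label{exchange}
For every $\xi\in\z$, the element $g(\xi x)R^{-1}g(\xi y)$ belongs to $\Cc$.
\end{lemma}
\begin{proof}
Adjoin a central indeterminate $t$, fixed by $\si$, and consider
$$
M:=(K-ty)R(K-tx)=KRK-t(xKR+yRK)+t^2xyR.
$$
By (\ref{S}), $xKR+yRK=aS+S^\si a^\si$ for $a=xK$. Hence $SM=M^\si S$, by Lemma \ref{supply}.
Put $N:=g(tx)R^{-1}g(ty)$ and $d:=p(tx)p(ty)$.
Formula (\ref{res}) gives $MN=N^\si M^\si=d$, and so
$$
d\,SN=N^\si M^\si SN=N^\si SMN=d\,N^\si S.
$$
As a polynomial in $t$, the element $d$ has the invertible leading coefficient $(xy)^{n+1}$.
Cancel $d$ and set $t=\xi$.
\end{proof}

Now fix $\xi,\zt\in\z$ and introduce the scalar
$$
\psi(x):=\frac{\zt-x\phi_n(\xi x)}{x-x^{-1}}.
$$
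We abbreviate $g':=g(\xi x)$, $e':=e(\xi x)$, $\psi':=\psi(x)$, and use double primes for
the same functions of $y$. All these elements commute with each other. Put also
$$
a:=\psi''g',\qquad \theta:=1-\frac{1}{xy}.
$$

\begin{lemma}
\label{product}
If $\xi\zt=A_n$, then
\begin{equation}
(g'+\psi')(g''+\psi'')=\psi'\psi''+\theta\,\frac{xa-ya^\si}{x-y}.
\label{prod}
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{g}), we have $xg'+(x-x^{-1})\psi'=\zt+xKe'$ and $g''=\tilde K+\xi ye''$.
Multiplying these equalities, we get
\begin{equation}
xg'g''+(x-x^{-1})a^\si=\zt\tilde K+A_n\,xe'+\xi\zt\, ye''+\xi xyKe'e''.
\label{sym}
\end{equation}
Since $\xi\zt=A_n$, the right-hand side is $\si$-invariant. Then so is the left-hand side, that is,
$$
(x-y)g'g''=(y-y^{-1})a-(x-x^{-1})a^\si.
$$
Adding $(x-y)(a+a^\si)$ to both sides gives
$$
(x-y)(g'g''+a+a^\si)=(x-y^{-1})a-(y-x^{-1})a^\si=\theta(xa-ya^\si),
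$$
which is (\ref{prod}).
\end{proof}

\subsection{The main theorem}
\begin{thm}[\cite{KM}]
\label{main}
For all $\xi,\zt\in\z$ such that $\xi\zt=p(0)$, the element
\begin{equation}
K(x):=\sum_{i=0}^{n-1}\phi_i(\xi x)K^{n-i}+\frac{\zt-x^{-1}\phi_n(\xi x)}{x-x^{-1}}\in\Ha_p(x)
\label{Kx}
\end{equation}
solves the reflection equation (\ref{re}).
\end{thm}
\begin{proof}
The sum over $i$ in (\ref{Kx}) equals $g'-\phi_n(\xi x)$, whence $K(x)=g'+\psi'$ and $K(y)=g''+\psi''$.
Using (\ref{Rx}), Lemma \ref{product}, and (\ref{S}) in turn, we find
\begin{align}
K(x)R(xy)K(y)
&=\theta\,K(x)R^{-1}K(y)+\omega\,K(x)K(y)\nonumber\\
&=\psi'\psi''R(xy)+\theta\Bigl(g'R^{-1}g''+aR^{-1}+R^{-1}a^\si+\omega\,\frac{xa-ya^\si}{x-y}\Bigr)\nonumber\\
&=\psi'\psi''R(xy)+\theta\,g'R^{-1}g''+\theta\,(aS+S^\si a^\si).
\label{split}
\end{align}
The scalars $\psi'\psi''$ and $\theta$ are $\si$-invariant, so each of the three terms lies in $\Cc$,
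by Lemmas \ref{supply} and \ref{exchange}.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item
In \cite{KM} it is assumed that $n\geq2$, and (\ref{Kx}) is called the principal solution.
There a solution is termed principal if its $K^{n-1}$-coefficient relative to
$1,K,\ldots,K^{n-1},\tilde K$ is non-zero, and small otherwise.
These elements are independent over $\z$, because $R\mapsto q$, $K\mapsto u$ defines a homomorphism
$\Ha_p\to\z[u]/(p)$.
Since $K(x)=\tilde K+\xi x\,e(\xi x)+\psi(x)$, the coefficient in question is $\xi x$.
Thus the solution is principal in this sense exactly when $\xi\neq0$. For $\xi=0$ it is small,
as is noted in \cite{KM} for $n=2$.
\item
The condition $\xi\zt=p(0)$ entered only through the symmetry of (\ref{sym}).
Without it, the right-hand side of (\ref{prod}) acquires the $\si$-invariant summand
$(p(0)-\xi\zt)D$, where $D:=(xe'-ye'')/(x-y)$.
Hence, for arbitrary $\xi$ and $\zt$, the difference of the two sides of (\ref{re}) is
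$$
\omega\,(1-y/x)\bigl(p(0)-\xi\zt\bigr)\,[R,D].
$$
For $n=1$ we have $D=1$. This explains why $\xi$ and $\zt$ are unrestricted in the quadratic case.
\item
If $\xi\zt=p(0)$, then $p(\xi x)=\xi(x-x^{-1})\psi(x)$, and (\ref{res}) yields
$$
(K-\xi x)K(x)=\psi(x)(K-\xi x^{-1}).
$$
When $K-\xi x$ is invertible, this is the fractional-linear form of the solution found in \cite{IO},
where the spectral parameter is our $x^{-1}$.
\end{enumerate}
\end{remarks}

\subsection{Unitarity of the solution}
Lemma \ref{product} also contains the unitarity relation of \cite[Section 3.7]{KM}.
\begin{propn}
Under the assumptions of Theorem \ref{main}, $K(x)K(x^{-1})=\psi(x)\psi(x^{-1})$.
\end{propn}
\begin{proof}
No denominator in (\ref{prod}) vanishes identically on the curve $xy=1$, so we may substitute $y=x^{-1}$.
Then $\theta=0$.
\end{proof}

\section{Application to RE matrices}
\label{sA}
Let $V$ be a finite dimensional vector space over $k$, and let $\A$ be a unital $k$-algebra with center $\z$.
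Suppose that $R\in\End(V^{\tp2})$ obeys the Hecke condition and that $K\in\End(V)\tp\A$ satisfies
$RK_2RK_2=K_2RK_2R$ and $p(K)=0$, where $K_2=1\tp K$.
The pair $R,K_2$ defines a homomorphism $\Ha_p\to\End(V^{\tp2})\tp\A$. Applying it to Theorem \ref{main},
we obtain
$$
R(x/y)K_2(x)R(xy)K_2(y)=K_2(y)R(xy)K_2(x)R(x/y)
$$
for the matrix (\ref{Kx}), whenever $\xi\zt=p(0)$. For example, if $p(0)=0$, one may take $\xi=0$ and get the
family
$$
K(x)=\tilde K+\frac{\zt+A_{n-1}x}{x-x^{-1}},\qquad \zt\in\z.
$$

\begin{thebibliography}{CFRV}
\bibitem[Ch]{Ch}
I. V. Cherednik, {\em Factorizing particles on a half-line and root systems},
Theor. Math. Phys. {\bf 61} (1984), 977--983.
\bibitem[CFRV]{CFRV}
N. Crampe, C. Finn, E. Ragoucy, M. Vanicat, {\em Integrable boundary conditions for multi-species ASEP},
J. Phys. A {\bf 49} (2016), 375201; arXiv:1606.01018.
\bibitem[GS]{GS}
D. Gurevich, P. Saponov, {\em Braided Yangians}, arXiv:1612.05929.
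\bibitem[IO]{IO}
A. P. Isaev, O. V. Ogievetsky, {\em On Baxterized solutions of reflection equation and integrable chain models},
Nucl. Phys. B {\bf 760} (2007), 167--183; arXiv:math-ph/0510078.
\bibitem[KM]{KM}
P. P. Kulish, A. I. Mudrov, {\em Baxterization of solutions to reflection equation with Hecke R-matrix},
Lett. Math. Phys. {\bf 75} (2006), 151--170; arXiv:math/0508289. Section numbers refer to the arXiv version.
\bibitem[LM]{LM}
D. Levy, P. Martin, {\em Hecke algebra solutions to the reflection equation},
J. Phys. A {\bf 27} (1994), L521--L526.
\bibitem[OP]{OP}
O. V. Ogievetsky, L. Poulain d'Andecy, {\em Fusion procedure for cyclotomic Hecke algebras},
SIGMA {\bf 10} (2014), 039; arXiv:1301.4237.
\bibitem[S]{S}
E. K. Sklyanin, {\em Boundary conditions for integrable quantum systems},
J. Phys. A {\bf 21} (1988), 2375--2389.
\end{thebibliography}
\end{document}
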